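\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Enum}[2]{\textsc{Enum}($#1$, $#2$)}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\poly}{\operatorname{poly}}

\title{Local Enumeration Beyond Width Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \Enum{k}{t} asks for all weight-$t$ solutions of an $n$-variable $k$-CNF that has no lighter solution. Gurumukhani, Paturi, Pudl\'ak, Saks and Talebanfard (CCC'24) solved \Enum{3}{\frac n2} in time $1.598^n$ and asked about larger $k$. The optimal bound $6^{n/4}$ for $k=3$ has since been found. For $k\ge4$, the best bound has remained that of random guessing followed by branching, $(4-4/k)^{n/2}$.

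We give one randomized algorithm for all widths, with the following consequences.
\begin{itemize}
\item {\bf Enumeration:} We obtain an exponential improvement for every $k\ge4$ and every threshold $t=\alpha n$ with $\frac12\le\alpha<1$, and also for $k=3$ when $\frac35\le\alpha<1$. For example, \Enum{4}{\frac n2} takes time $1.697^n$ instead of $1.733^n$. For large $k$, \Enum{k}{\frac n2} takes time $\poly(n)2^ne^{-0.702n/k}$, where the previous constant was $\frac12+o(1)$.
\item {\bf Depth-3 circuits:} Or-And-Or circuits for Majority, with no restriction on fan-in, have size at least $2^{1.006\sqrt n}$. This improves the bound $2^{0.849\sqrt n}$ of H\aa stad, Jukna and Pudl\'ak (Comput.\ Complex.'95). Since Parity has such circuits of size $O(n^{1/4}2^{\sqrt n})$, Majority is harder than Parity in depth three by a factor $2^{\Omega(\sqrt n)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

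A $k$-CNF that rejects all light assignments cannot accept too many assignments of the first weight it allows. Gurumukhani, Paturi, Pudl\'ak, Saks and Talebanfard \cite{GPPST24} turned this observation into an algorithmic problem, local enumeration, whose complexity governs the depth-3 complexity of Majority. They treated width three, and closed by asking whether larger widths admit similar progress.

\begin{question}\label{q:width}
Can local enumeration be improved for $k>3$?
\end{question}

\noindent{\bf Width three.} The bound of \cite{GPPST24} at threshold $n/2$ is $1.598^n$. The optimal value $6^{n/4}\approx1.565^n$ was reached for not-all-equal solutions in \cite{GPST25}, and in general by Gurumukhani, Kleber, Paturi, Rosin, Saks and Talebanfard \cite{GKPRST26}. They prove that a 3-CNF with no solution of weight below $t$ has at most $2^t(3/2)^{(n-t)/2}$ solutions of weight $t$, and give a matching sampler for $t\le n/2$. Thus the case $k=3$, $t=n/2$ is closed. Their proof, like that of \cite{GPPST24}, is specific to width three.

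\bigskip
\noindent{\bf Depth-3 circuit lower bounds.} Write $\Sigma_3^k(f)$ for the least number of $k$-CNFs whose disjunction is $f$, and $\Sigma_3(f)$ for the least number of gates in an Or-And-Or circuit for $f$. Parity satisfies $\Sigma_3^k\le2^{\lceil n/k\rceil}$ and $\Sigma_3=\Theta(n^{1/4}2^{\sqrt n})$ \cite{PPZ99}. Stronger lower bounds hold for codes \cite{PPSZ05}, and a recent preprint proves a bound of $2^{\omega(\sqrt n)}$ for a function in P \cite{OAI26}.

For Majority, H\aa stad, Jukna and Pudl\'ak \cite{HJP95} proved $\Sigma_3(\Maj_n)\ge2^{0.849\sqrt n}$. Lecomte and Ramakrishnan \cite{LR26} recently proved $\Sigma_3(\Maj_n)\le2^{O(\sqrt n)}$, so the order of the exponent is settled. Determining its constant is posed as a problem in \cite{GKPRST26}. The known constant is smaller than that of Parity, which leaves a basic comparison open.

\begin{question}\label{q:parity}
Is Majority harder than Parity for depth-3 circuits?
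\end{question}

We answer both questions affirmatively.

\subsection{Local enumeration and the guess-and-branch bound}

\noindent{\bf \Enum{k}{t}.} The input is a $k$-CNF $F$ on $n$ variables and an assignment $\alpha$, with the promise that no solution of $F$ is at Hamming distance less than $t$ from $\alpha$. The task is to list the solutions at distance exactly $t$.

\bigskip
After swapping literals we may take $\alpha=0^n$. Our algorithms are Monte Carlo: they output only correct solutions, and the list is complete with probability at least $1-2^{-n}$. Running times are for fixed $k$. Throughout, let
\[
m=n-t,\qquad H(n,t)=\frac{n^n}{t^tm^m},
\]
so that $H(n,t)$ equals $\binom nt$ up to a polynomial factor.

The benchmark combines the $k$-way branching bound, used for Majority in \cite{HJP95}, with the guessing step of monotone local search \cite{FGLS19}. Set each variable to $1$ with probability $p$ and to $0$ otherwise. Then, while some clause is falsified, set a random positive variable of that clause to $1$. Each inclusion-minimal solution of weight $t$ appears with probability at least $(1-p)^m(p+(1-p)/k)^t$. For $t\ge n/k$, the best $p$ bounds the number of these solutions, and the enumeration time up to a polynomial factor, by
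\begin{equation}\label{eq:old}
H(n,t)\,(1-1/k)^m .
\end{equation}
We know of no better earlier bound for $k\ge4$. For $k=3$ and $t\ge n/2$, applying the same guessing step to the count of \cite{GKPRST26} gives the smaller bound
\begin{equation}\label{eq:old3}
H(n,t)\,(3/8)^{m/2}.
\end{equation}

\subsection{Our contributions}

For $0<\ell\le1$, define
\[
B_\ell(n,k,t)=H(n,t)\exp\left(t\int_0^\ell\ln\left(1-\frac{m\,(1-g)^{(k-1)t/m}}{m+tg}\right)dg\right).
\]

\begin{theorem}[Main result]\label{thm:main}
Let $k\ge2$, $0<t<n$ and $\ell=\frac1{k-1}$. A $k$-CNF on $n$ variables has at most $B_\ell(n,k,t)$ inclusion-minimal solutions of weight $t$, and \Enum{k}{t} can be solved in time $2^{o(n)}B_\ell(n,k,t)$. For monotone formulas (with $\alpha=0^n$) both statements hold with $\ell=1$.
\end{theorem}

For all $k\ge3$ and $t\ge n/2$, this improves \eqref{eq:old} by a factor exponential in $m$. It improves \eqref{eq:old3} in the same way for $t\ge3n/5$. Both comparisons are proved in Section~\ref{sec:compare}, and Table~\ref{tab:bases} gives examples. At $k=3$, $t=n/2$ the formula gives $1.598^n$, the bound of \cite{GPPST24}, and so it does not reach the optimum of \cite{GKPRST26} there.

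\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
 & Earlier & Theorem \ref{thm:main} & Theorem \ref{thm:main}, monotone\\\hline
\Enum{4}{n/2} & $1.733^n$ & $1.697^n$ & $1.666^n$\\
\Enum{5}{n/2} & $1.789^n$ & $1.757^n$ & $1.724^n$\\
\Enum{6}{n/2} & $1.826^n$ & $1.797^n$ & $1.765^n$\\
\Enum{3}{2n/3} & $1.605^n$ & $1.590^n$ & $1.587^n$
\end{tabular}
\caption{Upper bounds, with bases rounded up. The earlier bounds are \eqref{eq:old} and \eqref{eq:old3}.}
\label{tab:bases}
\end{table}

At $t=n/2$ and as $k\to\infty$, these bounds take the form $2^ne^{-(c+o(1))n/k}$. The constant is $c=\frac12$ in \eqref{eq:old}. In Theorem~\ref{thm:main} it is $c\approx0.618$, or $c=\pi^2/12$ for monotone formulas. To pass Parity we need $c>\ln2\approx0.693$ for arbitrary formulas. A second analysis of the same algorithm achieves this.

\begin{theorem}\label{thm:large}
There is an absolute constant $k_0$ such that the following holds for all $k\ge k_0$ and all even $n$. A $k$-CNF on $n$ variables with no solution of weight less than $n/2$ has at most $2^ne^{-0.702n/k}$ solutions of weight $n/2$. Moreover, \Enum{k}{\frac n2} can be solved in time $\poly(n)\,2^ne^{-0.702n/k}$.
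\end{theorem}

\begin{corollary}\label{cor:maj}
For all sufficiently large even $n$:
\begin{enumerate}
\item $\Sigma_3^4(\Maj_n)\ge1.179^n$ and $\Sigma_3^5(\Maj_n)\ge1.138^n$;
\item $\Sigma_3^k(\Maj_n)\ge2^{1.012n/k}$, for each fixed $k\ge k_0$;
\item $\Sigma_3(\Maj_n)\ge2^{1.006\sqrt n}$.
\end{enumerate}
\end{corollary}

For comparison, \eqref{eq:old} gives the bases $1.154$ and $1.118$ in the first item.

Our algorithm guesses most of the ones of a solution. It then visits the other variables in random order and sets each to $0$ unless the formula forces it to be $1$. The guessing step is from \cite{FGLS19}. Random orders, inference from a few clauses, trees of critical clauses and their analysis by a correlation inequality are from PPZ and PPSZ \cite{PPZ99,PPSZ05,Her14}. We estimate the success probability by pretending that the order has a distribution tailored to the solution, an idea we take from Scheder \cite{Sch24}. As in \cite{GPPST24}, the gain over branching comes from variables shared by several clauses.

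The obstacle is that a clause with negative literals forces nothing until the corresponding ones are known. What is new is the choice of two distributions that control this dependence. In the first, the unguessed ones are sparse enough that following negative literals costs no more than a monotone clause would. In the second they are denser, and a variable is left unguessed only if it can be forced. The second analysis uses that the solution has minimum weight: after two ones are turned off, a single new one cannot repair the formula.

\bigskip
\noindent{\bf Hypergraph transversals.} For monotone formulas the algorithm is the familiar random greedy procedure, and Theorem~\ref{thm:main} bounds the number of maximal independent sets of size $m$ in a hypergraph of rank $k$. Related bounds on clique densities, for fixed $m$ and $n\to\infty$, appear in \cite{Bod23}. For $k=4$ our bound $1.666^n$ is close to the truth. Any five points of $\mathbb F_2^3$ contain one of its $14$ affine planes, so disjoint copies of this hypergraph have $56^{n/8}>1.653^n$ minimum transversals, each of size $n/2$. (That blocks of size eight beat complete hypergraphs here was observed by Amano \cite{Ama23}; see \cite{GKP24}.) Summing over $t$, we also improve the bound $(2-1/k)^n$ of \cite{FGLS19} on the total number of minimal transversals, for every $k\ge3$ (Corollary~\ref{cor:minimal}).

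\section{Preliminaries}

Let $F$ be a $k$-CNF on a set $X$ of $n$ variables, and put $d=k-1$. We identify an assignment with its set of true variables.

\begin{definition}[Transversals]
A \emph{transversal} of $F$ is a set $T\subseteq X$ that satisfies $F$. It is \emph{minimal} if no proper subset is a transversal, and \emph{minimum} if no smaller set is a transversal.
\end{definition}

We use two standard inequalities.

\begin{fact}[Harris \cite{Har60}]\label{fact:harris}
Let $E_1,\dots,E_r$ be events determined by finitely many independent real random variables. Suppose that all the events are increasing, or that all are decreasing. Then the probability that none occurs is at least $\prod_i(1-\prob(E_i))$.
\end{fact}

For a distribution $\nu$ with a density with respect to a distribution $\mu$, write $\KL(\nu\|\mu)=\E_\nu\ln\frac{d\nu}{d\mu}$.

\begin{fact}\label{fact:jensen}
For every nonnegative function $f$, we have $\ln\E_\mu f\ge\E_\nu\ln f-\KL(\nu\|\mu)$.
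\end{fact}

This is Jensen's inequality applied to $\E_\mu f\ge\E_\nu[f/\frac{d\nu}{d\mu}]$. Finally, sampling gives both counting and enumeration.

\begin{fact}\label{fact:sample}
If an algorithm outputs each member of a family of subsets of $X$ with probability at least $q$, then the family has at most $1/q$ members. With probability at least $1-2^{-n}$, all of them appear in $\lceil2n/q\rceil$ independent runs.
\end{fact}

\section{Chains and the Sweep Algorithm}

\subsection{\Sweep: an algorithm for sampling transversals}

\begin{definition}[Forced variable]
An unassigned variable $v$ is \emph{$D$-forced} under a partial assignment if there are at most $D$ clauses of $F$ that cannot all be satisfied by any extension with $v=0$.
\end{definition}

For fixed $k$ this can be tested in time $n^{O(D)}$. The algorithm $\Sweep(p,D,\epsilon)$ works as follows.
\begin{enumerate}
\item Put each variable in a set $S$ independently with probability $p$. Set the variables of $S$ to $1$.
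\item Give each variable outside $S$ an independent uniform \emph{height} in $[0,1]$.
\item Visit these variables from highest to lowest. If the current variable is $D$-forced, set it to $1$. Otherwise set it to $1$ with probability $\epsilon$ and to $0$ with probability $1-\epsilon$.
\end{enumerate}

We call $S$ together with the heights a \emph{layout}, and denote its distribution by $\mu_p$. For $v\notin S$, let $U(v)$ be the set of variables outside $S$ that are lower than $v$.

Fix a transversal $T$ and a layout with $S\subseteq T$. A variable $v\in T\setminus S$ is \emph{missed} if it is not $D$-forced when all variables outside $U(v)\cup\{v\}$ are assigned according to $T$. Let $\miss$ be the number of missed variables.

\begin{lemma}\label{lem:measure}
Let $\nu$ be a distribution on layouts with $S\subseteq T$ that has a density with respect to $\mu_p$. Then
\[
\ln\prob(\Sweep\text{ outputs }T)\ge-\KL(\nu\|\mu_p)-\E_\nu[\miss]\ln\frac1\epsilon+n\ln(1-\epsilon).
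\]
If $\miss=0$ almost surely under $\nu$ and $\epsilon=0$, the bound is $-\KL(\nu\|\mu_p)$.
\end{lemma}

\begin{proof}
While the run agrees with $T$, no variable outside $T$ is forced, since $T$ satisfies $F$. Given a layout with $S\subseteq T$, the output is therefore $T$ with probability $\epsilon^{\miss}(1-\epsilon)^{n-|T|}$. Apply Fact~\ref{fact:jensen}.
\end{proof}

\subsection{Chains}

For each $A\subseteq X$ such that $T\triangle A$ is not a transversal, fix a clause $C_A$ that $T\triangle A$ falsifies. Let $N(A)$ be the set of variables of $C_A$ outside $A$. Since $T$ satisfies $C_A$, the clause has a variable in $A$. Hence $|N(A)|\le d$.

\begin{definition}[Chains]
A \emph{chain} of length $j$ from $v\in T$ is a sequence $v_0=v,v_1,\dots,v_j$ with the following property. For each $i<j$, writing $A_i=\{v_0,\dots,v_i\}$, the set $T\triangle A_i$ is not a transversal and $v_{i+1}\in N(A_i)$.

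The chain \emph{lies in} $U$ if $v_1,\dots,v_j\in U$. It is \emph{closed} if $T\triangle A_j$ is a transversal. Its \emph{slack} is $|T|-|T\triangle A_j|$.
\end{definition}

The variables of a chain are distinct. The slack starts at $1$, rises by one at each variable of $T$, and falls by one at each variable outside $T$. If $T$ is minimal, a chain contained in $T$ is not closed. If $T$ is minimum, a chain of positive slack is not closed.

\begin{lemma}\label{lem:chain}
Let $D\ge k^h$ and $v\in T\setminus S$. If no chain from $v$ that lies in $U(v)$ is closed or has length $h$, then $v$ is not missed.
\end{lemma}

\begin{proof}
All chains from $v$ that lie in $U(v)$ have length less than $h$, so there are at most $\sum_{j<h}d^j\le k^h$ of them. Take the clause $C_A$ for the variable set $A$ of each. Suppose that some $T'$ satisfies these clauses, omits $v$, and agrees with $T$ outside $U(v)\cup\{v\}$.

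Choose a longest chain from $v$ whose variable set $A$ is contained in $T\triangle T'$. It lies in $U(v)$, so $T'$ satisfies $C_A$, whereas $T\triangle A$ does not. These two assignments agree on $A$, so they differ at some $b\in N(A)$. Then $b\in T\triangle T'$, and appending $b$ gives a longer chain, a contradiction.
\end{proof}

\section{Analysis of \Sweep\ for Every Width}

In this section $T$ is a minimal transversal of size $t$. We take $\ell=1/d$ in general and $\ell=1$ if $F$ is monotone. Put $p=t(1-\ell)/n$.

\begin{lemma}\label{lem:all}
There is a distribution $\nu$ on layouts with $S\subseteq T$ such that
\begin{enumerate}
\item $\KL(\nu\|\mu_p)\le\ln B_\ell(n,k,t)$;
\item for every $h\ge1$ and $D=k^h$, we have $\E_\nu[\miss]\le n/(h+1)$, and $\miss=0$ almost surely if $h\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:all}]
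With $h=n$ and $\epsilon=0$, Lemma~\ref{lem:measure} shows that each minimal transversal of size $t$ is output with probability at least $1/B_\ell(n,k,t)$. This gives the counting bound.

For the algorithm, take $\epsilon=1/(h+1)$ and let $h\to\infty$ so slowly that one run takes time $2^{o(n)}$. The success probability is then at least $2^{-o(n)}/B_\ell(n,k,t)$. Under the promise of \Enum{k}{t}, every transversal of size $t$ is minimal. Repeat as in Fact~\ref{fact:sample}, keeping the outputs that are transversals of size $t$.
\end{proof}

\subsection{The distribution}

For $0<g\le\ell$, define
\[
\rho(g)=g+\frac mt\left(1-(1-g)^{dt/m}\right),\qquad s(g)=\int_g^\ell\frac{dg'}{\rho(g')}.
\]
We first place the variables of $T$. Each $v\in T$ receives an independent uniform label $g_v\in[0,1]$. Let $R=\{v\in T:g_v\le\ell\}$ and $S=T\setminus R$. A variable $v\in R$ gets height $1-e^{-s(g_v)}$, so smaller labels are higher.

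An \emph{exit chain} is a chain $v_0,\dots,v_j,z$ with $v_0,\dots,v_j\in T$ and $z\notin T$. If $v_0,\dots,v_j\in R$, we say that $v_0$ \emph{reaches} $z$. For $z\notin T$, let $s_z$ be the largest value of $s(g_v)$ over all $v$ that reach $z$, with $s_z=0$ if there is none. Given the labels, the variables $z\notin T$ get independent heights, uniform in $(1-e^{-s_z},1]$. In particular, $z$ is higher than every variable that reaches it. This defines $\nu$.

\begin{lemma}\label{lem:reach}
For $0<g<\ell$, the expected number of $z\notin T$ reached by some $v$ with $g_v<g$ is at most $m\left(1-(1-g)^{dt/m}\right)$.
\end{lemma}

\begin{proof}
Give the exit chain $v_0,\dots,v_j,z$ the weight $\ell^j$. The total weight of the exit chains from $v$ is $\Lambda(\{v\})$, where for nonempty $A\subseteq T$
\[
\Lambda(A)=|N(A)\setminus T|+\ell\sum_{b\in N(A)\cap T}\Lambda(A\cup\{b\}).
\]
We claim that $\Lambda(A)\le d$. If $F$ is monotone, then $N(A)\cap T$ is empty and the claim is immediate. Otherwise $\ell d=1$, and downward induction on $|A|$ gives $\Lambda(A)\le|N(A)\setminus T|+|N(A)\cap T|\le d$. So, if $\lambda_z$ is the total weight of the exit chains ending at $z$, then $\sum_z\lambda_z\le dt$.

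For a given exit chain, consider the event that $g_{v_0}<g$ and $g_{v_1},\dots,g_{v_j}\le\ell$. It is decreasing in the labels and has probability $g\ell^j$. Bernoulli's inequality gives $1-g\ell^j\ge(1-g)^{\ell^j}$. By Fact~\ref{fact:harris}, the probability that no $v$ with $g_v<g$ reaches $z$ is at least $(1-g)^{\lambda_z}$. By convexity, $\sum_z(1-g)^{\lambda_z}\ge m(1-g)^{dt/m}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:all}}

\begin{proof}
The density of a layout is
\[
\frac{d\nu}{d\mu_p}=\prod_{v\in S}\frac{1-\ell}p\ \prod_{v\in R}\frac{\rho(g_v)e^{s(g_v)}}{1-p}\ \prod_{z\notin T}\frac{e^{s_z}}{1-p}.
\]
When $\ell=1$ the first product is empty. We have $\int_0^\ell s(g)\,dg=\int_0^\ell g\,dg/\rho(g)$. Also, $s_z$ is the integral of $1/\rho(g)$ over those $g\le\ell$ for which some $v$ with $g_v<g$ reaches $z$. Lemma~\ref{lem:reach} therefore gives
\[
\E\Big[\sum_{v\in R}s(g_v)+\sum_{z\notin T}s_z\Big]\le\int_0^\ell\frac{tg+m(1-(1-g)^{dt/m})}{\rho(g)}\,dg=t\ell .
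\]
Since $1-p=(m+t\ell)/n$, it follows that $\KL(\nu\|\mu_p)\le K(\ell)+t\int_0^\ell\ln\rho(g)\,dg$, where
\[
K(x)=t(1-x)\ln\frac nt+(m+tx)\ln\frac n{m+tx}+tx .
\]
Now $K(0)=\ln H(n,t)$ and $K'(x)=t\ln\frac t{m+tx}$. Hence
\[
\KL(\nu\|\mu_p)\le\ln H(n,t)+t\int_0^\ell\ln\frac{t\rho(g)}{m+tg}\,dg=\ln B_\ell(n,k,t).
\]

For the second item, let $v\in R$ and consider a chain from $v$ that lies in $U(v)$. If the chain left $T$, then $v$ would reach its first variable outside $T$, and that variable would be higher than $v$. So the chain is contained in $T$ and is not closed. By Lemma~\ref{lem:chain}, $v$ can be missed only if some such chain has length $h$.

This is impossible if $h\ge n$ or if $F$ is monotone. Otherwise there are at most $d^h$ candidate chains in $T$. Given $g_v=g$, each lies in $U(v)$ with probability $(\ell-g)^h$. Thus $v$ is missed with probability at most $\int_0^\ell(d(\ell-g))^h\,dg\le1/(h+1)$.
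\end{proof}

\subsection{Comparison with earlier bounds}\label{sec:compare}

Substituting $r=t/m$ and $x=rg$ gives $B_{1/d}(n,k,t)=H(n,t)e^{-mJ_k(r)}$, where
\[
J_k(r)=-\int_0^{r/d}\ln\left(1-\frac{(1-x/r)^{dr}}{1+x}\right)dx .
\]

\begin{proposition}\label{prop:compare}
The function $J_k$ is increasing, and $J_k(1)>\ln\frac k{k-1}$ for all $k\ge3$.
\end{proposition}

\begin{proof}
Both $(1-x/r)^r$ and the range of integration grow with $r$. For $d\ge2$ and $0<x\le1/d$ we have $(1-x)^d>1-dx$. Therefore
\[
J_k(1)>-\int_0^{1/d}\ln\frac{kx}{1+x}\,dx=\ln\frac kd .\qedhere
\]
\end{proof}

This proves the comparison with \eqref{eq:old}. Evaluating the integral gives $J_3(3/2)>0.494>\frac12\ln\frac83$, which proves the comparison with \eqref{eq:old3}. The values behind the middle column of Table~\ref{tab:bases} are
\[
J_4(1)>0.3295,\qquad J_5(1)>0.2600,\qquad J_6(1)>0.2147,\qquad J_3(2)>0.5184 .
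\]
For monotone formulas and $t=n/2$, the bound simplifies to $\exp\big(\frac n2\int_0^1\ln(2+x+\dots+x^{k-2})\,dx\big)$.

\begin{corollary}\label{cor:minimal}
For every $k\ge3$ there is $\delta_k>0$ such that every $k$-CNF has $O((2-1/k-\delta_k)^n)$ minimal transversals.
\end{corollary}

\begin{proof}
Use the bound $k^t$ for $t<n/k$, the bound \eqref{eq:old} for $n/k\le t<n/2$, and Theorem~\ref{thm:main} for $n/2\le t<n$. The $n$-th root of \eqref{eq:old} is a continuous function of $t/n$. It equals $k^{1/k}$ at $t/n=1/k$, and it attains its maximum $2-1/k$ only at $t/n=k/(2k-1)>1/2$. Near that point, Proposition~\ref{prop:compare} lowers it by a constant factor.
\end{proof}

\section{Analysis of \Sweep\ for Large Width}

In this section $T$ is a minimum transversal, $t=m=n/2$, $p=1/2$ and $\epsilon=0$. We put $K=k+10$, so that
\begin{equation}\label{eq:K}
1-x/K\ge e^{-x/k}\qquad\text{for }0\le x\le10 .
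\end{equation}
All constants hidden by $O(\cdot)$ below are absolute.

\begin{lemma}\label{lem:large}
There is an absolute constant $h$ such that, with $D=k^h$, some distribution $\nu$ on layouts with $S\subseteq T$ has $\miss=0$ almost surely and
\[
\KL(\nu\|\mu_{1/2})\le n\ln2-\frac n{2K}\big(1.4048-O(1/k)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:large} assuming Lemma~\ref{lem:large}]
Let $k$ exceed a suitable absolute constant. By Lemma~\ref{lem:measure}, each transversal of size $n/2$ is output with probability at least $2^{-n}e^{0.702n/k}$. For fixed $k$, one run takes polynomial time. Apply Fact~\ref{fact:sample}.
\end{proof}

\subsection{Safe variables}

\begin{definition}[Safe variable]
Fix $h\ge1$. A chain is \emph{risky} if it has slack $0$ or length $h$. A variable $v\in T$ is \emph{safe for} $U$ if no risky chain from $v$ lies in $U$.
\end{definition}

Safety passes to subsets of $U$. Every closed chain has a prefix of slack $0$. So, by Lemma~\ref{lem:chain}, a variable $v$ that is safe for $U(v)$ is not missed.

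Let $\phi(x)=1-e^{-x}$. For $u,w\ge0$, define $f_1^{(0)}=f_2^{(0)}=1$ and
\[
f_1^{(r+1)}=\phi\big(\max\{u,\ wf_2^{(r)}\}\big),\qquad
f_2^{(r+1)}=\phi\big(\max\{uf_1^{(r)},\ wf_2^{(r)}\}\big).
\]
Note that $f_2^{(r)}\le f_1^{(r)}\le1$. Put $G_h(u,w)=wf_2^{(h-1)}$. For $v\in T$, put $\gamma_v=|N(\{v\})\cap T|/k$.

\begin{lemma}\label{lem:safe}
Let $v\in T$ and $0\le u,w\le10$. Form $U$ by independently including each variable outside $T$ with probability $u/K$ and each variable of $T\setminus\{v\}$ with probability $w/K$. Then
\[
\prob(v\text{ is safe for }U)\ge\exp\big(-(1-\gamma_v)u-\gamma_vG_h(u,w)\big).
\]
\end{lemma}

\begin{proof}
For a chain $c$, let $q(c)$ be the probability that $c$ is risky or can be extended to a risky chain by variables of $U$. This event does not depend on whether the variables of $c$ belong to $U$.

Suppose that $c$ has positive slack, length less than $h$, and variable set $A$. It is neither risky nor closed. For each $b\in N(A)$, consider the event that $b\in U$ and that $(c,b)$ is risky or has such an extension. These events are increasing in $U$, so Fact~\ref{fact:harris} gives
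\begin{equation}\label{eq:rec}
1-q(c)\ge\prod_{b\in N(A)}\big(1-\prob(b\in U)\,q(c,b)\big).
\end{equation}

We show by induction on $r$ that a chain of length $h-r$ has $q(c)\le f_1^{(r)}$ if its slack is $1$, and $q(c)\le f_2^{(r)}$ if its slack is at least $2$. This is trivial for $r=0$. For $r\ge1$, we bound $\prob(b\in U)\,q(c,b)$ in three cases.
\begin{itemize}
\item If $b\in T$, the new slack is at least $2$, and the bound is $wf_2^{(r-1)}/K$.
\item If $b\notin T$ and $c$ has slack at least $2$, the new slack is positive, and the bound is $uf_1^{(r-1)}/K$.
\item If $b\notin T$ and $c$ has slack $1$, the bound is $u/K$.
\end{itemize}
The product in \eqref{eq:rec} has at most $k$ factors, so \eqref{eq:K} completes the induction.

Finally, apply \eqref{eq:rec} and \eqref{eq:K} to the chain $(v)$. There are $\gamma_vk$ factors of the first kind and at most $(1-\gamma_v)k$ of the third.
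\end{proof}

Let $\kappa(w)$ be the largest solution $x\ge0$ of $x=w\phi(x)$. It is $0$ for $w\le1$. On $[1,\infty)$ it is the inverse of the increasing convex function $x/\phi(x)$, and is therefore concave. Since $x/\phi(x)\ge1+x/2$, we have $\kappa(w)\le2(w-1)$ for $w\ge1$.

\begin{lemma}\label{lem:limit}
As $h\to\infty$, $G_h(u,w)$ decreases to a limit that is at most
\[
G(u,w)=\max\big\{\kappa(w),\ \min\{w,1\}\cdot\min\{u,u^2\}\big\}.
\]
\end{lemma}

\begin{proof}
The recursion is monotone and starts at $(1,1)$, so it decreases to a fixed point $(f_1,f_2)$. Let $x=wf_2$. If $x\ge uf_1$, then $x=w\phi(x)$, and hence $x\le\kappa(w)$.

Otherwise $x<uf_1\le u$. In that case $f_1=\phi(u)\le\min\{1,u\}$, and $x=w\phi(uf_1)\le wuf_1$. Together these give $x\le\min\{w,1\}\cdot uf_1\le\min\{w,1\}\min\{u,u^2\}$.
\end{proof}

\subsection{The distribution}

Let $(u_0,w_0)=(0,0)$, and take $(u_i,w_i)$ for $1\le i\le12$ from Table~\ref{tab:path}. Define
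\[
a_i=u_i-u_{i-1},\qquad b_i=w_i-w_{i-1},\qquad \bar u_i=\frac{u_{i-1}+u_i}2,\qquad c_i=a_i+b_ie^{-\bar u_i}.
\]
Cut $[0,Y]$, where $Y=\sum_ic_i<10$, into consecutive \emph{pieces} of lengths $c_1,\dots,c_{12}$. Let $(u(y),w(y))$ move linearly from $(u_{i-1},w_{i-1})$ to $(u_i,w_i)$ as $y$ crosses piece $i$. On that piece $u'=a_i/c_i$ and $w'=b_i/c_i$, and in every row $c_i\ge b_i$. The distribution $\nu$ is generated in three steps.

\begin{enumerate}
\item The variables $z\notin T$ get independent heights. For $y\le Y$, the height is at most $y/K$ with probability $u(y)/K$. The remaining probability is spread uniformly over $(Y/K,1]$.
\item Each $v\in T$ independently draws a \emph{proposal} $\xi_v$, with $\prob(\xi_v\le y)=w(y)/K$ for $y\le Y$. With the remaining probability, $\xi_v=\infty$.
\item The finite proposals are examined in increasing order. We \emph{accept} $v$, and give it height $\xi_v/K$, if it is safe for the set of variables already placed below that height. The variables of $T$ that are not accepted form $S$.
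\end{enumerate}

Every accepted $v$ is safe for $U(v)$. Hence $\miss=0$ almost surely.

\begin{lemma}\label{lem:gain}
We have $\KL(\nu\|\mu_{1/2})\le n\ln2-\frac n{2K}\big(\min_{0\le\gamma\le1}\Psi_h(\gamma)-O(1/k)\big)$, where
\[
\Psi_h(\gamma)=\sum_i\Big(a_i\ln\frac{c_i}{a_i}+a_i-c_i\Big)+\int_0^Yw'\,(1-\ln w')\,e^{-(1-\gamma)u-\gamma G_h(u,w)}\,dy .
\]
\end{lemma}

\begin{proof}
Consider a layout and a variable $v\in T$. Let $\theta_v$ be the largest $y\le Y$ such that $v$ is safe for the set of variables outside $S\cup\{v\}$ of height less than $y/K$. Then $v$ is safe for this set at $y$ exactly when $y\le\theta_v$.

Fix the heights outside $T$. Step 3 produces a given layout in its support exactly when each $v\in T\setminus S$ proposes its height in that layout and each $v\in S$ has $\xi_v>\theta_v$. This follows by induction over the proposals in increasing order. Let $\pi(z)$ be the density of step 1 at the height of $z$. Then
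\[
\frac{d\nu}{d\mu_{1/2}}=2^n\prod_{z\notin T}\pi(z)\prod_{v\in T\setminus S}w'(\xi_v)\prod_{v\in S}\Big(1-\frac{w(\theta_v)}K\Big).
\]
We compute the contribution of each variable to $n\ln2-\KL(\nu\|\mu_{1/2})$. A variable $z\notin T$ contributes
\[
\frac1K\sum_ia_i\ln\frac{c_i}{a_i}+\Big(1-\frac{u_{12}}K\Big)\ln\frac{1-Y/K}{1-u_{12}/K}
=\frac1K\sum_i\Big(a_i\ln\frac{c_i}{a_i}+a_i-c_i\Big)+O(K^{-2}).
\]

For $v\in T$, let $\theta_v^\circ$ be the value of $\theta_v$ when the process is run with the proposal of $v$ deleted. It is independent of $\xi_v$. The two runs coincide below $\xi_v$, so $v$ is accepted exactly when $\xi_v\le\theta_v^\circ$. If $v$ is not accepted, they coincide entirely and $\theta_v=\theta_v^\circ$. With $M=w(\theta_v^\circ)/K$, the contribution of $v$ is therefore
\[
-\frac1K\int_0^Yw'\ln w'\cdot\prob(\theta_v^\circ\ge y)\,dy-\E\big[(1-M)\ln(1-M)\big].
\]
We have $-(1-M)\ln(1-M)\ge M-M^2$, with $M=O(1/K)$ and $\E M=\frac1K\int_0^Yw'\,\prob(\theta_v^\circ\ge y)\,dy$. So the contribution is at least
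\[
\frac1K\int_0^Yw'\,(1-\ln w')\,\prob(\theta_v^\circ\ge y)\,dy-O(K^{-2}).
\]

The factor $w'(1-\ln w')$ is positive, since $0<w'\le1$. The variables placed below height $y/K$ are among those outside $T$ with such a height and those of $T\setminus\{v\}$ with a proposal below $y$. This larger set has the distribution in Lemma~\ref{lem:safe}, with parameters $u(y)$ and $w(y)$. Hence $\prob(\theta_v^\circ\ge y)\ge\exp(-(1-\gamma_v)u-\gamma_vG_h(u,w))$. Summing over the $n/2$ variables of each kind completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:large}}

It remains to show that $\Psi_h(\gamma)\ge1.4048$ on $[0,1]$ for some absolute $h$. With the numbers $\bar G_i$ of Table~\ref{tab:path}, define
\[
W_i=b_ie^{-\bar u_i}\Big(1+\ln\frac{c_i}{b_i}\Big),\qquad
P_i=b_ie^{-\bar u_i}\ln\frac{c_i}{b_i}+a_i\ln\frac{c_i}{a_i},\qquad
Q_i=W_i(\bar u_i-\bar G_i).
\]
Direct evaluation gives the last two columns of the table, and also $\sum_iW_i<2$.

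\begin{table}[h]
\centering
\begin{tabular}{r|lll|rr}
$i$ & $u_i$ & $w_i$ & $\bar G_i$ & $P_i\ge$ & $Q_i\ge$\\\hline
1 & 0.1 & 0.35 & 0.002 & 0.2173 & 0.0193\\
2 & 0.25 & 0.7 & 0.024 & 0.2324 & 0.0549\\
3 & 0.4 & 1 & 0.102 & 0.1776 & 0.0580\\
4 & 0.55 & 1.2 & 0.28 & 0.1299 & 0.0319\\
5 & 0.8 & 1.5 & 0.64 & 0.1641 & 0.0069\\
6 & 1.1 & 1.8 & 1.11 & 0.1360 & $-0.0247$\\
7 & 1.5 & 2.2 & 1.60 & 0.1226 & $-0.0406$\\
8 & 2 & 2.7 & 2.18 & 0.0940 & $-0.0434$\\
9 & 2.7 & 3.3 & 2.83 & 0.0683 & $-0.0339$\\
10 & 3.6 & 4.1 & 3.60 & 0.0389 & $-0.0179$\\
11 & 5 & 5.3 & 4.66 & 0.0188 & $-0.0069$\\
12 & 7 & 7.2 & 6.24 & 0.0049 & $-0.0012$\\\hline
\multicolumn{4}{r|}{Sum} & 1.4048 & 0.0024
\end{tabular}
\caption{The parameters of $\nu$. The last two columns are rounded down.}
\label{tab:path}
\end{table}

\begin{proof}
We first check that the average of $G(u(y),w(y))$ over piece $i$ is at most $\bar G_i$.

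\smallskip
\noindent{\bf Case 1: $i\le3$.} Here $w\le1$ and $G=wu^2$, which is convex along the piece. Its values at the breakpoints are $0$, $0.0035$, $0.04375$ and $0.16$. The mean of the two endpoint values is at most $\bar G_i$.

\smallskip
\noindent{\bf Case 2: $i=4$.} Here $G\le\max\{2(w-1),u^2\}$. This function is convex along the piece, with endpoint values $0.16$ and $0.4$.

\smallskip
\noindent{\bf Case 3: $i\ge5$.} For $x>0$, the inequality $\kappa(w)\ge x$ is equivalent to $x/\phi(x)\le w$. From this one checks that $\kappa(w_4)\ge u_4^2$ and that $\kappa(w_j)\ge u_j$ for all $j\ge5$. By concavity, $\kappa(w)\ge u^2$ on piece 5 and $\kappa(w)\ge u$ on the later pieces. Thus $G=\kappa(w)$, and its average is at most $\kappa(\frac{w_{i-1}+w_i}2)$. This is at most $\bar G_i$, because $\bar G_i/\phi(\bar G_i)\ge\frac{w_{i-1}+w_i}2$ in each of these rows.

\smallskip
By Lemma~\ref{lem:limit} and monotone convergence, there is an absolute $h$ for which the average of $G_h$ over every piece $i$ is at most $\bar G_i+10^{-4}$. Jensen's inequality and $e^x\ge1+x$ then show that the average of $e^{-(1-\gamma)u-\gamma G_h}$ over piece $i$ is at least
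\[
e^{-\bar u_i}\big(1+\gamma(\bar u_i-\bar G_i-10^{-4})\big).
\]
The choice of $c_i$ gives $W_i+a_i\ln(c_i/a_i)+a_i-c_i=P_i$. Therefore, for all $\gamma\in[0,1]$,
\[
\Psi_h(\gamma)\ge\sum_iP_i+\gamma\Big(\sum_iQ_i-10^{-4}\sum_iW_i\Big)\ge1.4048 .
\]
Lemma~\ref{lem:gain} finishes the proof.
\end{proof}

\section{Lower Bounds for Majority}

Here $\Maj_n$ accepts the inputs of weight at least $n/2$.

\begin{proof}[Proof of Corollary~\ref{cor:maj}]
The first two items follow by the covering argument of \cite{GPPST24}. Each CNF below the top gate has no solution of weight less than $n/2$. Together, these CNFs accept all $\binom n{n/2}\ge2^n/\sqrt{2n}$ inputs of weight $n/2$. Divide this number by the bounds of Theorems~\ref{thm:main} and~\ref{thm:large}, and use
\[
e^{0.3295/2}>1.179,\qquad e^{0.2600/2}>1.138,\qquad 0.702/\ln2>1.0127 .
\]

For the third item, take an Or-And-Or circuit for $\Maj_n$ with $s$ gates, and let $k=\lceil\log_2(sn)\rceil$. For large $n$ we have $k\ge k_0$. Discard tautological clauses, and replace every clause with more than $k$ literals by a subclause with exactly $k$ literals. This can only remove solutions, so each of the resulting $k$-CNFs still rejects all inputs of weight less than $n/2$.

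At most $s2^{n-k}\le2^n/n$ inputs falsify some shortened clause. For $n\ge8$, the new circuit thus accepts at least $2^n/\sqrt{2n}-2^n/n\ge2^n/n$ inputs of weight $n/2$. The counting bound in Theorem~\ref{thm:large} holds for all $k\ge k_0$, including values that depend on $n$. It gives $s\cdot2^ne^{-0.702n/k}\ge2^n/n$, and hence
\[
k\ge\log_2(sn)\ge1.0127\,n/k .
\]
So $k\ge1.0063\sqrt n$, and $\log_2s\ge k-1-\log_2n\ge1.006\sqrt n$ for large $n$.
\end{proof}

\section{Conclusion}

A single sampler improves local enumeration at threshold $n/2$ for every width $k\ge4$, and it separates Majority from Parity in depth three. We do not expect any of the new constants to be optimal. Three problems seem the most natural.

\begin{enumerate}
\item The number of solutions in \Enum{4}{\frac n2} can be as large as $1.653^n$, and it is at most $1.697^n$. What is the right base?
\item For monotone formulas we obtained the constant $\pi^2/12\approx0.822$. Does it hold for arbitrary formulas, in place of $0.702$?
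\item The construction of \cite{LR26} uses negations heavily. Do monotone $\Sigma_3^k$ circuits for Majority need size $2^{\Omega(n\log k/k)}$, a possibility raised in \cite{GKPRST26}?
\end{enumerate}

\end{document}
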